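\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\1}{\mathbf{1}}
\newcounter{algorithm}
\newcommand{\algorithmheading}[2]{%
  \refstepcounter{algorithm}\label{#1}\textbf{Algorithm~\thealgorithm} #2.}

\title{Monotonicity and Contraction in\\
Atomic Splittable Polymatroid Congestion Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

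\begin{abstract}
We give a short, self-contained proof of a theorem of Harks (2026): the Nash
equilibrium of an atomic splittable polymatroid congestion game can be computed
exactly in polynomial time when the ranks are integral and the player-specific
latencies are rational and affine with positive slopes.  We let each player
respond to an estimate of the aggregate load.  The ordinary exchange property
of bases shows that the estimate plus the response is an order-preserving
function of the estimate.  It follows that the equilibrium load of an
$n$-player game is the fixed point of an $\ell_1$-contraction with factor
$n/(n+1)$.  A rounded form of the same iteration computes equilibria of
integer-splittable games in polynomial time.  Neither algorithm needs multiple
exchanges, proximity bounds, rank rounding, or scaling.  The underlying
comparison also gives short proofs of uniqueness for convex latencies and of
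proximity bounds that are linear in the number of resources.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Each player of an atomic splittable congestion game divides a fixed demand
among resources that become more expensive as their total load grows.  Such
games describe competition in transportation (Haurie and Marcotte~\cite{HM85};
Cominetti, Correa, and Stier-Moses~\cite{CCS09}) and in communication networks
(Orda, Rom, and Shimkin~\cite{ORS93}).  We study the case in which every player
chooses a point in the base polytope of her own polymatroid.

Our main concern is the computation of equilibria for player-specific affine
costs.  On networks this problem is PPAD-complete, as shown by Klimm and
Warode~\cite{KW20}.  Harks and Timmermans~\cite{HT22} solved it in polynomial
time for singleton games, and Harks~\cite{Harks26} recently did so for all
integral polymatroids.  His proof, the only one we know, has four steps:
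\begin{enumerate}[itemsep=1pt]
\item Discretize the demands into packets.  Bound the distance between
 equilibria for different packet sizes and different ranks, using an auxiliary
 matroid and the multiple-exchange theorem of Oki and Schwarcz~\cite{OS25}.
\item Round the ranks to submodular functions that admit large packets.
\item Halve the packet size repeatedly, each time solving a small residual game
 by the pseudo-polynomial algorithm of Harks, Klimm, and Peis~\cite{HKP18}.
\item Recover the continuous equilibrium from a close approximation by
 continued fractions.
\end{enumerate}
We keep the last step and replace the other three by a fixed-point iteration on
the aggregate load.  It rests on three observations.

\emph{First, ordered load estimates can be compared by a single exchange.}
Suppose that player $i$ takes the aggregate load to be a fixed vector
$\lambda$.  Her equilibrium conditions then determine one strategy
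$r_i(\lambda)$, her \emph{response}.  We show that
$\lambda\mapsto\lambda+r_i(\lambda)$ preserves the coordinatewise order.
Multiple exchanges enter~\cite{Harks26} because, between two profiles, some
loads rise while others fall.  We only ever compare a vector with a larger one,
and reach two incomparable vectors through their coordinatewise maximum.

\emph{Second, fixed demands turn monotonicity into contraction.}
The coordinates of $r_i(\lambda)$ have a constant sum.  By an argument of
Crandall and Tartar~\cite{CT80}, the map $\lambda\mapsto\lambda+r_i(\lambda)$
is therefore nonexpansive in the $\ell_1$-norm.  With $n$ players, the
equilibrium equation $\lambda=\sum_i r_i(\lambda)$ can be written as
\[
 \lambda=\frac1{n+1}\sum_{i=1}^n\bigl(\lambda+r_i(\lambda)\bigr).
\]
The right-hand side is a contraction with factor $n/(n+1)$, whatever the costs
and ranks.

\emph{Third, packet equilibria tolerate an error of one packet.}
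In the integer-splittable game it is enough that each player's estimate equals
the true load or falls one packet short of it.  We round the common estimate
differently for different players, so that the rounding errors cancel.  The
iteration then stays monotone, and its fixed points have exactly this accuracy.

\subsection{Our Results and Techniques}
Let $m$ be the number of resources and $D$ the total demand of all players.
The two computation theorems and the uniqueness theorem below are due to
Harks~\cite{Harks26}.  We contribute new algorithms and proofs, together with
better bounds.

\paragraph{Fixed-point iteration and exact computation.}
Ranks are accessed through value oracles, and all numbers are written in
binary.  A packet size is \emph{compatible} if it divides every rank value.

\begin{theorem*}[see Theorem~\ref{thm:exact}]
If the ranks are integral and the player-specific costs are rational and affine
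with positive slopes, then the Nash equilibrium is unique and can be computed
exactly in polynomial time.
\end{theorem*}

\begin{theorem*}[see Theorem~\ref{thm:packets}]
For the same games and every compatible rational packet size $k>0$, a
$k$-integral equilibrium can be computed in polynomial time, using
$O(n^2m(m+\log(nD/k)))$ submodular-function minimizations.
\end{theorem*}

Together these give Theorems~6.5 and~6.8 of~\cite{Harks26} in full, and the
factor $n^6m^{23}$ in the number of minimizations becomes a polynomial of
degree four (Remark~\ref{rem:count}).  We use two algorithms without proof:
submodular-function minimization and continued-fraction reconstruction.  The
polymatroid facts that we need are classical, and we include their proofs.

\paragraph{Uniqueness and proximity.}
The next two results are by-products.  The algorithms do not depend on them.

\begin{theorem*}[see Theorem~\ref{thm:uniqueness}]
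For real ranks and player-specific costs that are convex, strictly increasing,
and continuously differentiable, there is exactly one Nash equilibrium.
\end{theorem*}

\begin{theorem*}[see Theorem~\ref{thm:proximity}]
For affine costs and compatible packet sizes $k$ and $h$, any $k$-integral and
any $h$-integral equilibrium differ by $O(nm(k+h))$ in every aggregate and
every individual load.
\end{theorem*}

The corresponding bounds in~\cite{Harks26} are $O(nm^2(k+h))$ and
$O(nm^3(k+h))$.  That paper also estimates the effect of perturbing the ranks.
We neither use nor reprove those estimates.

\subsection{Further Related Work}
Responding to the aggregate, rather than to the opponents, is the
backward-reply method of Cournot theory; see Selten~\cite{Selten70} and
Szidarovszky and Yakowitz~\cite{SY77}.  Long and Soubeyran~\cite{LS00} obtained
uniqueness of Cournot equilibria from a contraction.  For parallel links with
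convex costs, Bhaskar and Lolakapuri~\cite{BL18} exploited monotonicity in the
players' marginal costs in a nested binary search.  They also point out that,
by work of Swamy~\cite{Swamy12}, an equilibrium can be recovered from its
aggregate load.  The nearest relative of our algorithms is the method of
Hajiaghayi and Mahdavi~\cite{HM26} for network Cournot games in which costs
depend on total production.  It adjusts one marginal charge per firm, drives
down a total residual, and finds high-precision approximate equilibria for
nonlinear demands.  Our variables are indexed by resources instead, since a
polymatroid player has no single marginal cost.

Monotone dependence of optimizers on parameters goes back to
Topkis~\cite{Topkis78}; for separable problems on base polytopes see
Fujishige~\cite{Fujishige05} and Bach~\cite{Bach13}.  Our comparison lemma is
a statement of this familiar kind, and it expresses that resources are
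substitutes.  The ascending iteration for packets is in the spirit of the
salary adjustment of Kelso and Crawford~\cite{KC82} and of Fleiner's
fixed-point treatment of stable matchings~\cite{Fleiner03}.  We compute
responses by the decomposition algorithm of Fujishige~\cite{Fujishige80} and
Groenevelt~\cite{Groenevelt91}.  Before~\cite{Harks26}, uniqueness was known
for parallel links~\cite{ORS93} and for bidirectional flow polymatroids (Harks
and Timmermans~\cite{HT18}).

\subsection{Organization}
Section~\ref{sec:model} fixes the model and the equilibrium conditions, and
Section~\ref{sec:exchange} studies the responses of one player.
Section~\ref{sec:uniqueness} treats uniqueness for convex costs; a reader
interested only in computation may skip it.  The contraction appears in
Section~\ref{sec:contraction} and the two algorithms in
Section~\ref{sec:algorithms}.  We close with two questions in
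Section~\ref{sec:open}.

\section{Atomic Splittable Polymatroid Congestion Games}
\label{sec:model}

\subsection{Polymatroid bases}

Let $E=\{1,\dots,m\}$.  For $x\in\R^E$ and $S\subseteq E$ we write
$x(S)=\sum_{e\in S}x_e$.  Inequalities, maxima, and floors of vectors are taken
coordinatewise.  A \emph{rank function} is a nondecreasing submodular function
$\rho:2^E\to\R$ with $\rho(\varnothing)=0$.  Its base polytope
\[
 B(\rho):=\{x\in\R^E: x(E)=\rho(E),\ x(S)\le\rho(S)\text{ for all }S\subseteq E\}
\]
is nonempty~\cite{Edmonds70}.  Its points are nonnegative, because
$x_e\ge\rho(E)-\rho(E\setminus\{e\})$.  If every value of $\rho$ is a multiple
of $k>0$, we call $k$ \emph{compatible} and put
$B_k(\rho):=B(\rho)\cap(k\Z)^E$.  To include the continuous case, we regard
$k=0$ as compatible and put $B_0(\rho):=B(\rho)$.

For $x\in B(\rho)$, a set $S$ is \emph{$x$-tight} if $x(S)=\rho(S)$.  The tight
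sets are the zeros of the nonnegative submodular function $\rho-x$.  They are
therefore closed under union and intersection, and they include $\varnothing$
and $E$.  We write
\[
 e\to_x f\qquad\text{if every $x$-tight set that contains $f$ also contains $e$.}
\]
This relation is reflexive and transitive.  It holds exactly when
$x+\delta(\1_f-\1_e)\in B(\rho)$ for all small $\delta>0$.  If $k>0$ is
compatible and $x\in B_k(\rho)$, then all slacks are multiples of $k$, so one
may take $\delta=k$.

\begin{lemma}[Linear optimality~\cite{Edmonds70,Fujishige05}]
\label{lem:linear}
Let $w\in\R^E$.  A point $x\in B(\rho)$ minimizes $\langle w,\cdot\rangle$ over
$B(\rho)$ if and only if $w_e\le w_f$ whenever $e\to_x f$.
\end{lemma}

\begin{proof}
Necessity is clear.  For sufficiency, let $S_t:=\{e:w_e\le t\}$.  With each
element $f$, this set contains $\{e:e\to_x f\}$, which is the smallest tight set
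containing $f$.  So $S_t$ is a union of tight sets and is tight.  Every
$z\in B(\rho)$ then satisfies
$\langle w,z-x\rangle=\int_\R\bigl(x(S_t)-z(S_t)\bigr)\,dt\ge0$.
\end{proof}

\subsection{Strategies, costs, and equilibrium}

Player $i\in\{1,\dots,n\}$ has a rank function $\rho_i$ and chooses
$x_i\in B(\rho_i)$.  A profile $x=(x_i)_i$ has the \emph{load}
$L:=\sum_ix_i$, and $L(E)$ always equals $D:=\sum_i\rho_i(E)$.  We assume $D>0$,
as otherwise there is only the zero profile.  The cost of player $i$ and her
marginal cost on resource $e$ are
\[
 C_i(x):=\sum_{e\in E}x_{i,e}\,c_{i,e}(L_e),\qquad
 \mu_{i,e}(x):=c_{i,e}(L_e)+x_{i,e}\,c'_{i,e}(L_e).
\]
Here each $c_{i,e}:\R_{\ge0}\to\R$ is convex, strictly increasing, and
continuously differentiable, so $C_i$ is convex in $x_i$.  Let $k\ge0$ be
compatible with all ranks.  A profile $x\in\prod_iB_k(\rho_i)$ is a
\emph{$k$-integral equilibrium} if no player $i$ has a cheaper strategy in
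$B_k(\rho_i)$.  For $k=0$ this is a \emph{Nash equilibrium}.

By \emph{affine costs} we mean $c_{i,e}(s)=a_{i,e}s+b_{i,e}$ with $a_{i,e}>0$,
viewed as functions on all of $\R$.  In this case
$\mu_{i,e}(x)=c_{i,e}(L_e+x_{i,e})$.

\begin{lemma}[Equilibrium conditions]
\label{lem:conditions}
Let $x$ be a profile with load $L$.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=2.4em]
\item The profile is a Nash equilibrium if and only if
 $\mu_{i,e}(x)\le\mu_{i,f}(x)$ for all $i$ and all $e\to_{x_i}f$.
\item For affine costs, compatible $k>0$, and $x\in\prod_iB_k(\rho_i)$, the
 profile is a $k$-integral equilibrium if and only if
 \begin{equation}
 \label{eq:packet}
  c_{i,e}(L_e+x_{i,e}-k)\le c_{i,f}(L_f+x_{i,f}+k)
  \qquad\text{for all $i$ and all $e\to_{x_i}f$.}
 \end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Lemma~\ref{lem:linear} applied to the gradient of a convex function.

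For (ii), changing $x_{i,e}$ by $\delta$ changes the player's cost on $e$ by
$\delta\,c_{i,e}(L_e+x_{i,e}+\delta)$.  For $e\ne f$, condition
\eqref{eq:packet} thus says that moving one packet from $e$ to $f$ does not pay,
and for $e=f$ it is trivial.  So it is necessary.  Conversely, assume
\eqref{eq:packet} and let $w_{i,f}$ be the maximum of
$c_{i,e}(L_e+x_{i,e}-k)$ over all $e$ with $e\to_{x_i}f$.  Then
\begin{equation}
\label{eq:w}
\begin{gathered}
 c_{i,f}(L_f+x_{i,f}-k)\le w_{i,f}\le c_{i,f}(L_f+x_{i,f}+k)
   \quad\text{for all }f,\\
 w_{i,e}\le w_{i,f}\quad\text{whenever }e\to_{x_i}f.
\end{gathered}
\end{equation}
The first line gives $\delta\,c_{i,e}(L_e+x_{i,e}+\delta)\ge\delta w_{i,e}$ for
all $\delta\in k\Z$.  A deviation to $z\in B_k(\rho_i)$ therefore changes the
cost by at least $\langle w_i,z-x_i\rangle$.  This is nonnegative by the second
line and Lemma~\ref{lem:linear}.
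\end{proof}

\section{Polymatroid Exchange and Monotone Responses}
\label{sec:exchange}

\subsection{Comparing two stable bases}

The only exchange property we need is the usual one; see
Murota~\cite[Chapter~4]{Murota03}.

\begin{lemma}[Symmetric exchange]
\label{lem:exchange}
Let $x,y\in B(\rho)$ and $x_e>y_e$.  Then some $f$ with $x_f<y_f$ satisfies
$e\to_xf$ and $f\to_ye$.
\end{lemma}

\begin{proof}
Let $A$ be the largest $x$-tight set avoiding $e$, and let $C$ be the smallest
$y$-tight set containing $e$.  Then
\[
 x(A)+y(C)=\rho(A)+\rho(C)\ge\rho(A\cup C)+\rho(A\cap C)\ge x(A\cup C)+y(A\cap C),
\]
that is, $y(C\setminus A)\ge x(C\setminus A)$.  Since $e\in C\setminus A$, some
$f\in C\setminus A$ has $x_f<y_f$.  Finally, $f\notin A$ means $e\to_xf$, and
$f\in C$ means $f\to_ye$.
\end{proof}

Fix a compatible $k\ge0$.  For a family $g=(g_e)_{e\in E}$ of strictly
increasing functions, call $x\in B_k(\rho)$ \emph{$g$-stable} if
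\[
 g_e(x_e)\le g_f(x_f+k)\qquad\text{whenever }e\to_xf.
\]

\begin{lemma}[Comparison]
\label{lem:comparison}
Let $x$ be $g$-stable and $y$ be $h$-stable, where $g_f\le h_f$ pointwise for
all $f$.  If $x_e>y_e$, then there is an $f\ne e$ with
\[
 g_e(x_e)\le g_f(x_f+k)\le h_e(y_e+k).
\]
\end{lemma}

\begin{proof}
Take $f$ from Lemma~\ref{lem:exchange}.  Then $x_f+k\le y_f$, and hence
$g_e(x_e)\le g_f(x_f+k)\le h_f(y_f)\le h_e(y_e+k)$.
\end{proof}

\subsection{Responses to a load estimate}

In this subsection the costs are affine and $k\in\{0,1\}$.  For $k=0$ put
$\K:=\R$.  For $k=1$ put $\K:=\Z$, and assume that the ranks are integral and
that there are \emph{no ties}:
\begin{equation}
\label{eq:ties}
 c_{i,e}(s)\ne c_{i,f}(t)\qquad\text{for all $i$, all $e\ne f$, and all }s,t\in\Z.
\end{equation}

\begin{definition}[Response]
A \emph{response} of player $i$ to $\lambda\in\K^E$ is a point of $B_k(\rho_i)$
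that is $g$-stable for the functions $g_e(s):=c_{i,e}(\lambda_e+s)$.
\end{definition}

\begin{lemma}[Monotonicity]
\label{lem:monotone}
Let $x$ and $y$ be responses of player $i$ to $\lambda$ and $\lambda'$.  If
$\lambda\le\lambda'$, then $\lambda+x\le\lambda'+y$.  In particular, the
response to $\lambda$ is unique.
\end{lemma}

\begin{proof}
Only a coordinate with $x_e>y_e$ needs an argument.  There
Lemma~\ref{lem:comparison} gives an $f\ne e$ with
\[
 c_{i,e}(\lambda_e+x_e)\le c_{i,f}(\lambda_f+x_f+k)\le c_{i,e}(\lambda'_e+y_e+k).
\]
For $k=0$ this yields the claim.  For $k=1$ the inequalities are strict by
\eqref{eq:ties}.  Then $\lambda_e+x_e<\lambda'_e+y_e+1$, and both sides are
integers.
\end{proof}

Finding a response is a separable convex minimization over one base polytope,
which the classical decomposition algorithm solves.  We give its proof for
completeness.

\begin{lemma}[Computing a response~\cite{Fujishige80,Groenevelt91}]
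\label{lem:response}
A response always exists.  For rational data, it can be found by at most $m-1$
submodular-function minimizations and polynomially many further operations, all
on numbers of polynomial length.
\end{lemma}

\begin{proof}
Write $\rho=\rho_i$ and use induction on $m$.  We first find $u\in\K^E$ with
\begin{equation}
\label{eq:u}
 u(E)=\rho(E),\qquad g_e(u_e)\le g_f(u_f+k)\quad\text{for all }e,f.
\end{equation}
For $k=0$, take $u_e=g_e^{-1}(\theta)$, where $\theta$ solves the linear
equation $\sum_eg_e^{-1}(\theta)=\rho(E)$.  For $k=1$, round this vector down.
Then add the fewer than $m$ missing units one at a time, each to a resource $f$
with least $g_f(u_f+1)$.  The inequalities in \eqref{eq:u} hold after rounding
and after each addition.  Together with \eqref{eq:ties} when $k=1$, they imply
for all $s,t\in\K$ and $e\ne f$ that
\begin{equation}
\label{eq:cross}
 s>u_e\ \text{ and }\ t<u_f\quad\Longrightarrow\quad g_e(s)>g_f(t+k).
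\end{equation}

If $m=1$, return $u$.  Otherwise find a set $S$ minimizing $\rho(S)-u(S)$.  If
the minimum is zero, then $u\in B_k(\rho)$ and we return $u$.  If not, then
$\varnothing\ne S\ne E$.  Solve the problem recursively for the restriction of
$\rho$ to $S$ and for the contraction $U\mapsto\rho(S\cup U)-\rho(S)$ on
$E\setminus S$, and join the solutions to a vector $x$.  For every
$U\subseteq E$,
\[
 x(U)\le\rho(U\cap S)+\rho(U\cup S)-\rho(S)\le\rho(U).
\]
Thus $x\in B_k(\rho)$, and $S$ is $x$-tight.  The tight sets of the two
subproblems correspond to the $x$-tight subsets and supersets of $S$.  So for
$e,f$ on the same side of $S$, the relation $e\to_xf$ agrees with that of the
subproblem, and the stability inequality holds.

We claim that $x\le u$ on $S$ and $x\ge u$ outside $S$.  Suppose $x_e>u_e$ for
some $e\in S$, and let $A$ be the largest tight subset of $S\setminus\{e\}$.
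The choice of $S$ gives $x(S\setminus A)=\rho(S)-\rho(A)\le u(S\setminus A)$.
Hence some $f\in S\setminus A$ has $x_f<u_f$.  Then $e\to_xf$, and stability
contradicts \eqref{eq:cross}.  Similarly, suppose $x_f<u_f$ for some
$f\notin S$, and let $C$ be the smallest tight superset of $S\cup\{f\}$.  Now
$x(C\setminus S)=\rho(C)-\rho(S)\ge u(C\setminus S)$, so some
$e\in C\setminus S$ has $x_e>u_e$.  Again $e\to_xf$, with the same
contradiction.

Finally, let $e\to_xf$ with $e,f$ on different sides.  As $S$ is tight, we have
$e\in S$ and $f\notin S$.  The claim gives
$g_e(x_e)\le g_e(u_e)\le g_f(u_f+k)\le g_f(x_f+k)$, so $x$ is a response.

The number of minimizations is at most $1+(|S|-1)+(m-|S|-1)=m-1$.  Every rank
value in the recursion is a difference of two values of $\rho$, and each $u$ is
computed directly from $g$ and one such value.  Hence all numbers have
polynomial length.
\end{proof}

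We denote the response by $r_i(\lambda)$ for $k=0$ and by $\hat r_i(\lambda)$
for $k=1$.

\section{Uniqueness of the Continuous Equilibrium}
\label{sec:uniqueness}

\begin{theorem}[Uniqueness]
\label{thm:uniqueness}
Let the ranks be real, and let every $c_{i,e}$ be convex, strictly increasing,
and continuously differentiable.  Then the game has exactly one Nash
equilibrium.
\end{theorem}

\begin{proof}
The strategy sets are nonempty, compact, and convex, and each $C_i$ is
continuous and convex in $x_i$.  Under these hypotheses an equilibrium exists by
Rosen's theorem~\cite{Rosen65}.

For $t,s\ge0$ define
\[
 \gamma_{i,e}(t,s):=c_{i,e}(\max\{t,s\})+s\,c'_{i,e}(\max\{t,s\}).
\]
The derivative $c'_{i,e}$ is nondecreasing, and it is positive on $(0,\infty)$.
So $\gamma_{i,e}$ is continuous, nondecreasing in $t$, and strictly increasing
in $s$.  Let $x$ and $y$ be equilibria with loads $L$ and $M$.  Since
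$x_{i,e}\le L_e$, we have $\gamma_{i,e}(L_e,x_{i,e})=\mu_{i,e}(x)$.  By
Lemma~\ref{lem:conditions}(i), $x_i$ is stable with $k=0$ for the functions
$\gamma_{i,e}(L_e,\cdot)$.  Likewise $y_i$ is stable for
$\gamma_{i,e}(M_e,\cdot)$.

Put $\lambda:=\max\{L,M\}$, and let $z_i$ minimize
$\sum_e\int_0^{z_e}\gamma_{i,e}(\lambda_e,s)\,ds$ over $z\in B(\rho_i)$.  By
first-order optimality, $z_i$ is stable for $\gamma_{i,e}(\lambda_e,\cdot)$.
If $\lambda_e=L_e$, then $x_{i,e}\le z_{i,e}$, for otherwise
Lemma~\ref{lem:comparison} would give
$\gamma_{i,e}(L_e,x_{i,e})\le\gamma_{i,e}(L_e,z_{i,e})$.  In the same way,
$y_{i,e}\le z_{i,e}$ if $\lambda_e=M_e$.

Summing over the players gives $\lambda\le\sum_iz_i$, and hence
$\lambda(E)\le D=L(E)=M(E)$.  Therefore $L=\lambda=M$.  But then $x_i\le z_i$
and $y_i\le z_i$ on every resource.  The three vectors have the same sum, so
$x_i=z_i=y_i$.
\end{proof}

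\section{Contraction and Proximity}
\label{sec:contraction}

From now on the costs are affine.  We put $q:=n/(n+1)$ and note that
$q^{n+1}<1/2$.

\subsection{A contraction on load estimates}

For $\lambda\in\R^E$, define
\begin{equation}
\label{eq:F}
 F_i(\lambda):=\lambda+r_i(\lambda),\qquad
 F(\lambda):=\frac1{n+1}\sum_{i=1}^nF_i(\lambda).
\end{equation}

\begin{lemma}[Contraction]
\label{lem:contraction}
For all $\lambda,\lambda'\in\R^E$,
\begin{align*}
 \|F_i(\lambda)-F_i(\lambda')\|_1&\le\|\lambda-\lambda'\|_1,\\
 \|r_i(\lambda)-r_i(\lambda')\|_1&\le2\|\lambda-\lambda'\|_1,\\
 \|F(\lambda)-F(\lambda')\|_1&\le q\|\lambda-\lambda'\|_1.
\end{align*}
The game has a unique Nash equilibrium $x^*$.  Its load $L^*$ is the fixed
point of $F$, and $x_i^*=r_i(L^*)$ for every $i$.
\end{lemma}

\begin{proof}
We use the argument of Crandall and Tartar~\cite{CT80}.  Let
$\nu:=\max\{\lambda,\lambda'\}$.  By Lemma~\ref{lem:monotone}, the vector
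$F_i(\nu)-F_i(\lambda)$ is nonnegative.  All responses of player $i$ have the
same sum, so
\[
 \|F_i(\nu)-F_i(\lambda)\|_1=\nu(E)-\lambda(E)=\|\nu-\lambda\|_1.
\]
The same holds for $\lambda'$, and
$\|\nu-\lambda\|_1+\|\nu-\lambda'\|_1=\|\lambda-\lambda'\|_1$.  This proves the
first inequality.  The other two follow from it by \eqref{eq:F}.

By Lemma~\ref{lem:conditions}(i), a profile $x$ with load $L$ is a Nash
equilibrium exactly when $x_i=r_i(L)$ for all $i$.  Equilibria thus correspond
bijectively to the solutions of $L=\sum_ir_i(L)$, which are the fixed points of
$F$.  By Banach's theorem there is exactly one.
\end{proof}

\subsection{Proximity to the continuous equilibrium}

\begin{theorem}[Proximity]
\label{thm:proximity}
Let $k>0$ be compatible with all ranks.  Every $k$-integral equilibrium $x$,
with load $L$, satisfies
\[
 \|L-L^*\|_1\le2nmk,\qquad \|x_i-x_i^*\|_1\le(4n+2)mk\quad\text{for all }i.
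\]
Consequently, equilibria for two compatible packet sizes $k$ and $h$ obey the
same bounds with $k+h$ in place of $k$.
\end{theorem}

\begin{proof}
Take $w_i$ as in \eqref{eq:w}, and define $\lambda_i\in\R^E$ by
$c_{i,e}(\lambda_{i,e}+x_{i,e})=w_{i,e}$.  The two lines of \eqref{eq:w} give
$\|\lambda_i-L\|_1\le mk$ and $x_i=r_i(\lambda_i)$.  Hence
\[
 (n+1)(L-L^*)=\sum_i\bigl(F_i(\lambda_i)-F_i(L^*)\bigr)+\sum_i(L-\lambda_i).
\]
By Lemma~\ref{lem:contraction}, the right-hand side has norm at most
$n(\|L-L^*\|_1+mk)+nmk$, which proves the first bound.  The second follows from
$\|x_i-x_i^*\|_1\le2\|\lambda_i-L^*\|_1$, and the last assertion from the
triangle inequality.
\end{proof}

\section{Fixed-Point Iteration and Exact Computation}
\label{sec:algorithms}

Let the ranks be integral and given by value oracles, and let the cost
coefficients be rational.  By \emph{polynomial time} we mean time polynomial in
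$n$, $m$, and the binary lengths of the coefficients, the oracle values, and the
packet size, if there is one.  A minimizer of a rational submodular function
given by a value oracle can be found in polynomial time (Gr\"otschel,
Lov\'asz, and Schrijver~\cite{GLS81}).  By Lemma~\ref{lem:response}, so can a
response.

\subsection{An ascending iteration for packet equilibria}

Let a compatible rational $k>0$ be given.  Replacing $\rho_i$ by $\rho_i/k$ and
$c_{i,e}(s)$ by $c_{i,e}(ks)$ reduces the problem to $k=1$.  Multiply all cost
coefficients by a common denominator, and then add $e/(m+1)$ to $b_{i,e}$.  The
new costs satisfy \eqref{eq:ties}.  Taking floors in \eqref{eq:packet} removes
the added terms, so a $1$-integral equilibrium for the new costs is also one for
the old costs.  We may therefore work with the integer responses $\hat r_i$.

The state of the algorithm is a vector $p\in\Z^E$, which stands for $n$ times
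the load estimate.  We divide it among the players as evenly as possible:
\[
 \lambda_i(p):=\left\lfloor\frac{p+(i-1)\1}{n}\right\rfloor
 \qquad(i=1,\dots,n).
\]
Each $\lambda_i$ preserves order and lies between $\lfloor p/n\rfloor$ and
$\lceil p/n\rceil$.  Moreover, $\sum_i\lambda_i(p)=p$.  Define
\[
 L(p):=\sum_{i=1}^n\hat r_i(\lambda_i(p)),\qquad
 \Phi(p):=\bigl\lfloor q\,(p+L(p))\bigr\rfloor.
\]

\begin{center}
\fbox{\begin{minipage}{0.92\linewidth}
\algorithmheading{alg:ascend}{\textsc{Ascend}}
\begin{enumerate}[leftmargin=2em,itemsep=1pt,topsep=4pt]
\item Set $p:=0$.
\item While $\Phi(p)\ne p$, set $p:=\Phi(p)$.
\item Return the profile with $x_i:=\hat r_i(\lambda_i(p))$.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{theorem}[Packet equilibria]
\label{thm:packets}
Let the ranks be integral and given by value oracles, and let the costs be
rational and affine with positive slopes.  For every rational $k>0$ compatible
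with all ranks, a $k$-integral equilibrium can be computed in polynomial time,
using $O(n^2m(m+\log(nD/k)))$ submodular-function minimizations.
\end{theorem}

\begin{proof}
After the reduction above we have $k=1$, and $D$ stands for the former $D/k$.

\emph{A fixed point gives an equilibrium.}
Let $\Phi(p)=p$, and write $L=L(p)$ and $\lambda_i=\lambda_i(p)$.  Then
$p_e\le q(p_e+L_e)<p_e+1$.  For integers this is equivalent to
$n(L_e-1)\le p_e\le nL_e$, and hence
\[
 L_e-1\le\lambda_{i,e}\le L_e\qquad\text{for all $i$ and $e$.}
\]
The returned profile $x$ has load $L$, and $x_i$ is the response to
$\lambda_i$.  So whenever $e\to_{x_i}f$,
\[
 c_{i,e}(L_e+x_{i,e}-1)\le c_{i,e}(\lambda_{i,e}+x_{i,e})
 \le c_{i,f}(\lambda_{i,f}+x_{i,f}+1)\le c_{i,f}(L_f+x_{i,f}+1).
\]
This is the equilibrium condition \eqref{eq:packet}.

\emph{A fixed point is reached quickly.}
Since $p+L(p)=\sum_i\bigl(\lambda_i(p)+\hat r_i(\lambda_i(p))\bigr)$,
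Lemma~\ref{lem:monotone} shows that $\Phi$ preserves order.  As $\Phi(0)\ge0$,
the iterates satisfy $0=p^0\le p^1\le p^2\le\cdots$.  From $p^t\le\Phi(p^t)$ we
get $p^t\le nL(p^t)$, so
\[
 \Delta_t:=nD-p^t(E)
\]
is a nonnegative integer.  Rounding down a multiple of $1/(n+1)$ loses at most
$q$.  Thus $p^{t+1}(E)\ge q(p^t(E)+D)-qm$, which rearranges to
\[
 \Delta_{t+1}-nm\le q(\Delta_t-nm).
\]
Hence $\Delta_t\le nm+q^tnD$.  After $(n+1)(\lceil\log_2(nD)\rceil+1)$ steps,
integrality gives $\Delta_t\le nm$.  Each step that changes $p$ lowers
$\Delta_t$ by at least one, so at most $nm$ more steps change $p$.

Every step computes $n$ responses, each with fewer than $m$ minimizations, and
the coordinates of $p$ are integers between $0$ and $nD$.  The stated bounds
follow.
\end{proof}

\subsection{The exact continuous equilibrium}

Multiply the original cost coefficients by their least common denominator,
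which leaves the equilibrium unchanged.  Let $H$ be the largest of the
resulting integer slopes, and put $Q:=(2nmH)^{nm}$.

\begin{lemma}[Denominators]
\label{lem:denominator}
The coordinates of $x^*$ are rational, with denominators at most $Q$.
\end{lemma}

\begin{proof}
Consider the following linear system in $y\in\R^{nm}$.  For every $i$, require
\[
 y_i\in B(\rho_i),\qquad
 y_i(S)=\rho_i(S)\ \text{ if $S$ is $x_i^*$-tight},\qquad
 \mu_{i,e}(y)\le\mu_{i,f}(y)\ \text{ if }e\to_{x_i^*}f.
\]
It is solved by $x^*$.  For any solution $y$, every $x_i^*$-tight set is
$y_i$-tight, so $e\to_{y_i}f$ implies $e\to_{x_i^*}f$.  By
Lemma~\ref{lem:conditions}(i), $y$ is a Nash equilibrium, and therefore
$y=x^*$.  The system thus defines a single point.  This point is a vertex, so
it is determined by $nm$ linearly independent constraints that hold with
equality.  Their right-hand sides are integers, and their coefficients are
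integers of absolute value at most $2H$.  Cramer's rule bounds the denominators
by $(nm)!\,(2H)^{nm}\le Q$.
\end{proof}

As in~\cite{Harks26}, we finish with continued fractions.  Given a rational
$\alpha$ and a positive integer $Q$, at most one fraction with denominator at
most $Q$ is at distance less than $1/(2Q^2)$ from $\alpha$.  If it exists, it
can be found in time polynomial in the binary lengths of $\alpha$ and $Q$; see
Schrijver~\cite[Section~6.1]{Schrijver86}.

\begin{center}
\fbox{\begin{minipage}{0.92\linewidth}
\algorithmheading{alg:contract}{\textsc{Contract}}
\begin{enumerate}[leftmargin=2em,itemsep=1pt,topsep=4pt]
\item Set $\varepsilon:=1/(13nmQ^2)$,
 $\tau:=(n+1)\lceil\log_2(D/\varepsilon)\rceil$, and $\lambda:=0$.
\item Repeat $\tau$ times: set
 $\lambda:=\varepsilon\lfloor F(\lambda)/\varepsilon\rfloor$.
\item Replace every coordinate of every $r_i(\lambda)$ by the nearest fraction
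 with denominator at most $Q$, and return the result.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{theorem}[Exact equilibrium computation]
\label{thm:exact}
Let the ranks be integral and given by value oracles, and let the costs be
rational and affine with positive slopes.  Then Algorithm~\ref{alg:contract}
returns the unique Nash equilibrium in polynomial time, using
$O(n^2m\log(DQ))$ submodular-function minimizations.
\end{theorem}

\begin{proof}
Initially $\|\lambda-L^*\|_1=D$.  By Lemma~\ref{lem:contraction}, applying $F$
shrinks this distance by the factor $q$, and rounding adds at most
$m\varepsilon$.  After $\tau$ steps,
\[
 \|\lambda-L^*\|_1\le q^\tau D+\frac{m\varepsilon}{1-q}
 \le\varepsilon+(n+1)m\varepsilon\le3nm\varepsilon.
\]
The same lemma now gives
$\|r_i(\lambda)-x_i^*\|_1\le6nm\varepsilon<1/(2Q^2)$.  By
Lemma~\ref{lem:denominator}, the last step returns $x^*$.

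The vector $F(\lambda)$ is a convex combination of $\lambda$ and the load of a
profile.  So every iterate lies in $[0,D]^E$, and its coordinates are multiples
of $\varepsilon$.  Both $\log Q$ and $\tau=O(n\log(DQ))$ are polynomial in the
input length.  The algorithm therefore computes $n(\tau+1)$ responses to
vectors of polynomial length, and Lemma~\ref{lem:response} completes the proof.
\end{proof}

\begin{remark}[Number of minimizations]
\label{rem:count}
The bound in~\cite[Remark~6.6]{Harks26} is $O(n^6m^{23}P)$ minimizations, where
$P$ is the number of halving phases.  For the continuous equilibrium,
$P=\Omega(\log(DQ))$, so Theorem~\ref{thm:exact} needs $O(n^2mP)$.  For a dyadic
packet size $k=2^{-j}$ with $j\ge0$, one has
$P\ge j+\log_2(1+\max_i\rho_i(E))$, so Theorem~\ref{thm:packets} needs
$O(n^2m(m+\log n+P))$.

The word lengths in the dyadic case also match those of~\cite{Harks26}.  The
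level $\theta$ in Lemma~\ref{lem:response} lies between $\min_eg_e(0)$ and
$\max_eg_e(D/k)$.  Hence the functions to be minimized take integer values with
$O(\beta+j+\log(nmD))$ bits, where $\beta$ bounds the length of one input
coefficient.
\end{remark}

\section{Open Problems}
\label{sec:open}

\subsection{Strongly polynomial time}
A response takes fewer than $m$ minimizations, however large the data are.
The number of iterations, in contrast, grows with the length of the input
numbers.  The proof of Lemma~\ref{lem:denominator} shows that $x^*$ is
determined by its tight sets.  \emph{Can these sets be identified after a
number of responses that is polynomial in $n$ and $m$ alone?}

\subsection{Nonlinear costs}
Lemma~\ref{lem:comparison} holds for arbitrary strictly increasing marginal
costs.  The contraction uses more: an affine marginal cost depends on the
aggregate load and the player's own load only through their sum.  \emph{For
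convex polynomial costs on arbitrary polymatroids, can the equilibrium be
approximated within $\varepsilon$ in time polynomial in the input length and
$\log(1/\varepsilon)$?}  The result of~\cite{HM26} for Cournot games suggests a
positive answer.

\end{document}
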